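\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{questions}{Questions}

\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\tw}{tw}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Free splitting and free factor complexes:\\ Loxodromic elements without geodesic axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\phi$ be an automorphism of a connected, Gromov hyperbolic graph. Its \emph{stable translation length} is $\tau_\phi=\lim_k d(x,\phi^kx)/k$, and $\phi$ is \emph{loxodromic} when $\tau_\phi>0$. A loxodromic element always translates along a quasigeodesic line. When it translates along a geodesic line, that line is called an \emph{axis}. If $\phi^m$ has an axis then $m\tau_\phi$ is an integer.

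In the best understood examples axes exist after passing to a uniform power. For a hyperbolic group acting on a Cayley graph this is due to Gromov and Delzant \cite{Gromov,Delzant}, and it rests on local finiteness. The curve complex of a surface is not locally finite, but Bowditch used tight geodesics to find an integer $m$, depending only on the surface, such that the $m$th power of every pseudo-Anosov class has an axis \cite{Bowditch}. Translation lengths on the curve complex are therefore rational with bounded denominator. Webb made the bound effective \cite{Webb}. For fully punctured pseudo-Anosov classes acting on the arc complex, veering triangulations play the role of tight geodesics \cite{MinskyTaylor,Strenner}.

For $\Out(F_n)$ the corresponding hyperbolic spaces are the free splitting complex \cite{HM:hyp} and the free factor complex \cite{BF}. The loxodromic elements of the first are those with a filling attracting lamination \cite{HM:lox}, and those of the second are the fully irreducible ones \cite{BF}. The same picture holds for any group $\Gamma$ with a free factor system $\A$: the group $\Out(\Gamma;\A)$ acts on the relative free splitting complex $\FS(\Gamma;\A)$ and on the complex $\FF(\Gamma;\A)$ of relative free factor systems, with the analogous descriptions of loxodromics \cite{HM:relI,HM:relIII,Gupta,GH}. Handel and Mosher recently bounded the positive translation lengths on $\FS(\Gamma;\A)$ away from zero, and asked whether Bowditch's theorem holds in full \cite[Introduction]{HM:relIII}; see also \cite{HM:overview}.

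\begin{questions}[Handel--Mosher]
Given $\Gamma$ and $\A$, is there an integer $m\ge1$ such that
\begin{enumerate}
\item[(a)] $\phi^m$ has an axis in $\FS(\Gamma;\A)$ whenever $\phi$ has a filling lamination rel~$\A$?
\item[(b)] $\phi^m$ has an axis in $\FF(\Gamma;\A)$ whenever $\phi$ is fully irreducible rel~$\A$?
\end{enumerate}
\end{questions}

\smallskip\noindent\textbf{Overview of results.}
Both answers are negative, even when $\Gamma$ is free and $m$ is allowed to depend on~$\phi$. In the examples the two fixed points at infinity are joined by infinitely many geodesics, none of them periodic under $\phi$. For the complex of relative free factor systems the numerical consequence of Bowditch's theorem fails as well: the set of translation lengths is not discrete.

\smallskip\noindent\textbf{Statements of results.}
Distances are measured in $1$-skeleta. Definitions are reviewed in Section~\ref{S:background}. The first theorem applies in particular to $\Out(F_n)$ for every $n\ge4$.

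\begin{theorem}\label{T:FS}
Let $\A$ be a free factor system of a group $\Gamma$ with $|\A|+\corank(\A)\ge4$. There is an element $\phi\in\Out(\Gamma;\A)$ which is loxodromic on $\FS(\Gamma;\A)$, and so has a filling lamination, such that no positive power of $\phi$ has an axis. Moreover, some other loxodromic element with the same two fixed points at infinity does have an axis.
\end{theorem}

Here is the example for $F_4=\gen{a,b,x,y}$. Let $\alpha$ conjugate $b$ by $x^2y^2$, let $\beta$ conjugate $a$ and $b$ by $a^2b^2$, and let $\rho$ conjugate $x$ and $y$ by $x^2y^2$, the other generators being fixed in each case. For all large $K$, no positive power of $\beta^K\alpha\rho^3$ has an axis, whereas $(\beta^K\alpha)^2\rho$ has one.

\begin{theorem}\label{T:FF}
Let $\A$ be a nonempty free factor system of $F_n$ with $\corank(\A)\ge3$. The following hold for the action of $\Out(F_n;\A)$ on $\FF(F_n;\A)$.
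\begin{enumerate}
\item There is an element $\phi$, fully irreducible rel~$\A$, no positive power of which has an axis.
\item For each integer $q\ge1$ there is an element $\phi_q$, fully irreducible rel~$\A$, with
\[ \tau_{\phi_q}=6-\frac2q. \]
A positive power $\phi_q^k$ has an axis if and only if $q$ divides $k$.
\end{enumerate}
\end{theorem}

\smallskip\noindent\textbf{What is not settled.}
The proof of Theorem~\ref{T:FF} needs $\A\ne\emptyset$, and says nothing about Question~(b) for the absolute free factor complex. Theorem~\ref{T:FS} does not cover $F_3$, and its examples have integer translation length. We do not decide whether translation lengths on $\FS(F_n)$ have bounded denominator, nor whether irrational translation lengths occur in either complex.

\smallskip\noindent\textbf{Remarks on the proofs.}
The main idea is taken from \cite{HM:lox}. There, an outer automorphism $\theta$ with a filling lamination is shown to be loxodromic by means of a \emph{well function}: a coarsely Lipschitz function which increases by one under $\theta$. That function is undefined on the conjugacy classes which are not attracted to the lamination. We exploit this exceptional set, which we call a \emph{gate}. Any short path from $v$ to $\theta^K(v)$ must pass through the gate. Stringing gates together turns coarse estimates into exact ones, because it reduces the study of geodesics to the adjacency relation between consecutive gates.

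Forcing geodesics through prescribed places by large twisting is familiar from the bounded geodesic image theorem of Masur and Minsky \cite{MM}, and Aougab and Taylor used it to build pseudo-Anosov classes that do have axes \cite{AT}. The new point is that our gates are infinite, and that a geodesic is obliged to carry an unbounded parameter from each gate to the next. In Theorem~\ref{T:FF} this parameter is an element of a free factor in $\A$. In Theorem~\ref{T:FS} it is a twisting number, in the spirit of Clay and Pettet \cite{CP}, and it is shifted by a Dehn twist fixing the lamination. That such twists can occur in the stabilizer of a filling lamination is another discovery of \cite{HM:lox}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Background}\label{S:background}

\paragraph{Free factor systems and free splittings.}
A \emph{free factor system} of $\Gamma$ is a set $\A=\{[A_1],\dots,[A_k]\}$ of conjugacy classes of nontrivial subgroups such that $\Gamma=A_1*\dots*A_k*F$ with $F$ free of finite rank. We put $|\A|=k$ and $\corank(\A)=\operatorname{rank}F$. An element or subgroup is \emph{carried} by $\A$ if it is conjugate into some $A_i$, and $\A\sqsubset\A'$ means that $\A'$ carries each $A_i$. A system is \emph{proper} if it is not $\{[\Gamma]\}$. The stabilizer of $\A$ in $\Out(\Gamma)$ is $\Out(\Gamma;\A)$.

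A \emph{free splitting rel $\A$} is a nontrivial, minimal, cocompact action of $\Gamma$ on a simplicial tree, without inversions and with trivial edge stabilizers, in which each $A_i$ is elliptic. It is considered up to equivariant homeomorphism. We often use that a nontrivial elliptic element fixes exactly one vertex. Automorphisms act on the left, so that $g$ acts on $\theta T$ as $\theta^{-1}(g)$ acts on~$T$. An automorphism and its outer class are denoted by the same letter.

\paragraph{The two complexes.}
The complex $\FS(\Gamma;\A)$ realizes the poset of free splittings rel~$\A$, in which $T\le T'$ if $T'$ collapses to $T$. The complex $\FF(\Gamma;\A)$ realizes the poset of proper free factor systems that strictly contain~$\A$. The first is always connected and hyperbolic, and so is the second when $\corank(\A)\ge3$ \cite{HM:relI}; see also \cite{Horbez,GH}. An element is \emph{fully irreducible rel~$\A$} if no positive power fixes a vertex of $\FF(\Gamma;\A)$; evidently the loxodromics on that complex have this property. An element is loxodromic on $\FS(\Gamma;\A)$ if and only if it has a filling lamination (\cite[Theorem 1.1]{HM:lox} for $\Out(F_n)$, and \cite[Theorem B]{HM:relIII} in general).

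\paragraph{The graph of minimal vertices.}
Let $P$ be either poset. Define a graph $X$ whose vertices are the minimal elements of $P$, two distinct ones being adjacent when they have a common upper bound. For $\FS(\Gamma;\A)$ this is the usual graph of one-edge splittings, adjacent when compatible. All our computations take place in~$X$, as the next lemma allows.

\begin{lemma}\label{L:minimal}
On minimal elements $d_P=2d_X$. Hence $X$ is hyperbolic, and translation lengths in $P$ are twice those in $X$. If $\phi$ has translation length $\tau>0$ in $X$, the following are equivalent: $\phi$ has an axis in $P$; $\phi$ has an axis in $X$; some vertex $x$ has $d_X(x,\phi x)\le\tau$.
\end{lemma}

\begin{proof}
By transitivity, a geodesic in $P$ goes alternately up and down. Replacing each local minimum by a minimal element below it gives a path in $X$ of at most half the length. The first two assertions follow. In any graph, a loxodromic has an axis exactly when it moves some vertex by no more than its translation length: in that case, concatenate the translates of a geodesic from the vertex to its image. So an axis in $X$ yields one in~$P$. Given an axis in $P$, apply the replacement above to its segment from a local minimum $v$ to $\phi v$, using $x$ and $\phi x$ at the two ends for some minimal $x\le v$.
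\end{proof}

\paragraph{Whitehead graphs.}
The Whitehead graph of a finite set of cyclically reduced words has a vertex for each basis letter and each inverse letter, and an edge from $u^{-1}$ to $v$ for each cyclic subword $uv$. If all the words are elliptic in one free splitting, then this graph is disconnected or has a cut vertex \cite{Whitehead,Stallings}. In particular the product of the squares of a basis lies in no proper free factor.

\paragraph{Laminations and wells.}
We refer to \cite{BFH} and \cite[Section 2]{HM:lox} for attracting laminations. An attracting lamination $\Lambda$ of $\theta\in\Out(F_n)$ \emph{fills} if no proper free factor system carries it. A conjugacy class $c$ is \emph{weakly attracted} to $\Lambda$ if, in a fixed marked graph, each finite leaf segment of $\Lambda$ occurs in the circuit $\theta^k(c)$ for all large~$k$.

\begin{fact}[{\cite[Lemma 4.15]{HM:lox}}]\label{F:well}
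Suppose $\theta\in\Out(F_n)$ has a filling attracting lamination $\Lambda$. After replacing $\theta$ by a positive power, there are a constant $M$ and an integer valued function $w_+$, defined on the conjugacy classes weakly attracted to $\Lambda$, such that
\begin{enumerate}
\item $w_+(\theta c)=w_+(c)+1$;
\item $|w_+(c)-w_+(c')|\le M$ whenever one proper free factor system carries both $c$ and~$c'$.
\end{enumerate}
\end{fact}

\section{Chains of gates}

This section concerns an arbitrary connected graph $X$.

\begin{definition}
A \emph{$(C,N)$-chain} in $X$ consists of an edge path $(x_i)_{i\in\Z}$, sets of vertices $Z_i$ called \emph{gates}, and real valued functions $w_i$ defined on the vertices outside $Z_i$, such that for all $i$:
\begin{description}
\item[(G1)] $x_i\in Z_i$, \ $x_{i\pm1}\notin Z_i$, and $Z_{i-1}\cap Z_i\cap Z_{i+1}=\emptyset$.
\item[(G2)] $|w_i(x)-w_i(y)|\le C$ whenever $x,y\notin Z_i$ are adjacent or lie in a common gate.
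\item[(G3)] $|w_i(x_{i+1})-w_i(x_{i-1})|\ge N$.
\end{description}
\end{definition}

When $N$ is large, geodesics must visit the gates in order.

\begin{proposition}\label{P:chain}
For all $\delta,C$ there are $N,D$ such that, for every $(C,N)$-chain in a $\delta$-hyperbolic graph, the path $(x_i)$ is a quasigeodesic and the following hold.
\begin{enumerate}
\item For each $m\ge1$ there are $z_i\in Z_i$, $0\le i\le m$, with $\sum_{i<m}d(z_i,z_{i+1})\le d(x_0,x_m)+D$.
\item Let $y\colon\Z\to X$ be a geodesic with the same backward and forward ends as $(x_i)$. There is a nondecreasing sequence $t_i$, defined for all large $i$, with $y(t_i)\in Z_i$ and $d(y(t_i),x_i)\le D$.
\end{enumerate}
\end{proposition}

We deduce this from a local statement, proved afterwards.

\begin{lemma}\label{L:local}
Consider a $(C,N)$-chain with $N>2Cr$, and let $i<j\le i+r$.
\begin{enumerate}
\item[(a)] Every edge path of length at most $r$ from $Z_i$ to $Z_j$ meets $Z_k$ for all $i\le k\le j$.
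\item[(b)] $d(Z_i,Z_j)\ge(j-i-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:chain}, assuming Lemma~\ref{L:local}]
Take $N>2Cr$, where $r$ will depend only on $\delta$. By (b), $(x_i)$ is an $r$-local $(2,1)$-quasigeodesic. For $r\ge r_0(\delta)$ it is therefore a quasigeodesic, with constants depending only on $\delta$ \cite[7.2]{Gromov}. So there is an integer $H=H(\delta)$ such that geodesics with endpoints on $(x_i)$, or with the same ends as $(x_i)$, stay within $H$ of it. There is also $Q=Q(\delta)$ such that $d(x_i,x_j)\le2H+1$ implies $|i-j|\le Q$. Put $L=8H+Q+3$, and fix $r\ge\max\{r_0,\ QL+2H+2\}$.

For (1), let $\gamma$ be a geodesic from $x_0$ to $x_{m+2H+2}$. For (2), put $m=\infty$ and let $\gamma$ be a path of length at most $H$ from $x_0$ to $y$, followed by a forward ray of $y$; enlarging $H$ at the outset ensures that such a path exists. In both cases $|t-t'|\le d(\gamma(t),\gamma(t'))+2H$. Choose indices $\pi(t)$ with $d(\gamma(t),x_{\pi(t)})\le H$, taking the evident ones at the endpoints. Then $|\pi(t+1)-\pi(t)|\le Q$. We construct times $0=t_0\le t_1\le\cdots$, for $i\le m$, with
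\[ \gamma(t_i)\in Z_i\qquad\text{and}\qquad|\pi(t_i)-i|\le2H+1. \]
Both conclusions then follow, with $D=3H+2$.

Suppose $t_i$ is given and $i<m$. Let $t'$ be the first time after $t_i$ at which $j=\pi(t')$ is at least $i+2H+3$. Then $j\le i+2H+2+Q$, and
\[ t'-t_i\le4H+|j-\pi(t_i)|\le L. \]
Extend $\gamma|[t_i,t']$ by a path of length at most $H$ ending at $x_j$. By (a), the result meets $Z_{i+1}$. By (b), $d(Z_{i+1},x_j)>H$, so the extension does not meet $Z_{i+1}$. Hence $\gamma(t_{i+1})\in Z_{i+1}$ for some $t_{i+1}\in[t_i,t']$. We have $|\pi(t_{i+1})-(i+1)|\le QL+2H+2\le r$, and the gates with indices $\pi(t_{i+1})$ and $i+1$ are within $H$ of each other. So (b) improves this estimate to $2H+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:local}]
We prove (a) by induction on $j-i$, along with the statement that $x_i\notin Z_j$ and $x_j\notin Z_i$. For $j-i=1$ this is (G1). Let $i<k<j$, and suppose a path $y_0,\dots,y_l$ from $Z_i$ to $Z_j$ with $l\le r$ misses $Z_k$. By induction, so does the sequence
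\[ x_{k-1},\ x_{k-2},\ \dots,\ x_i,\ y_0,\ \dots,\ y_l,\ x_j,\ x_{j-1},\ \dots,\ x_{k+1}. \]
It has $j-i+l\le2r$ steps, and (G2) applies to each. This contradicts (G3), proving (a). Applying (a) to paths of length zero and using (G1) gives $Z_i\cap Z_j=\emptyset$ when $j-i\ge2$, which completes the induction.

We have also shown that a vertex lies in at most two of $Z_i,\dots,Z_j$. A path of length $l\le r$ from $Z_i$ to $Z_j$ meets all of them, so $2(l+1)\ge j-i+1$. This proves (b).
\end{proof}

\begin{corollary}\label{C:lane}
In the setting of Proposition~\ref{P:chain}, suppose that consecutive gates are disjoint, and that $\phi$ is an automorphism of $X$ with $\sup_{k\in\Z}d(\phi^kx_0,x_k)<\infty$. Then $\tau_\phi=1$. If $\phi^k$ has an axis, $k\ge1$, then for all large $i$ there are vertices $y_i\in Z_i$ such that $y_i$ is adjacent to $y_{i+1}$ and $y_{i+k}=\phi^ky_i$.
\end{corollary}

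\begin{proof}
By (1) we have $m-D\le d(x_0,x_m)\le m$, so $\tau_\phi=1$. An axis $y$ of $\phi^k$ thus satisfies $\phi^ky(t)=y(t+k)$. The times $t_i$ of (2) are strictly increasing, and $|t_i-i|$ is bounded. So the nondecreasing sequence of integers $t_i-i$ is eventually constant. Put $y_i=y(t_i)$.
\end{proof}

\section{Theorem~\ref{T:FS}: The free splitting complex}

In this section $X$ is the graph of one-edge free splittings of $\Gamma$ rel~$\A$. Each gate will be the set of splittings in which a certain element is elliptic. We show that a path which takes just one step between gates keeps a second element $\sigma$ hyperbolic throughout. Such a path can twist around $\sigma$ only at bounded speed, and $\phi$ is chosen to twist faster.

\subsection{Twisting numbers}

Let a group act on a simplicial tree $T$ with trivial edge stabilizers, and let $c$ be hyperbolic. Identify the axis of $c$ in $T$ with $\R$ by a homothety, so that $c$ acts by adding~$1$. Consider $g\ne1$ with $\gen g\cap\gen c=1$. Let $p(g)\in\R$ be the projection to the axis of the fixed vertex of $g$, if $g$ is elliptic, or of its attracting end, if $g$ is hyperbolic. That end is not an end of the axis of $c$, for otherwise triviality of edge stabilizers would give $g$ and $c$ a common nontrivial power. For two such elements put
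\[ \tw_c(g,h;T)=p(h)-p(g). \]
This number is unchanged if $T$ is replaced by the minimal subtree of a subgroup containing $c,g,h$. Note also that $p(cgc^{-1})=p(g)+1$.

\begin{lemma}\label{L:twist}
If $T$ collapses to $T'$ and $c$ is hyperbolic in both, then $|\tw_c(g,h;T)-\tw_c(g,h;T')|\le1$.
\end{lemma}

\begin{proof}
The collapse induces a nondecreasing map $f\colon\R\to\R$ of axes with $f(t+1)=f(t)+1$. It preserves alignment, and it takes the vertex or end associated to $g$ in $T$ to the one in $T'$. (If $g$ becomes elliptic, its whole axis collapses to its fixed vertex.) So $f$ carries $p(g)$ and $p(h)$ to their counterparts. Finally, if $j\le t-t'\le j+1$ with $j\in\Z$, then $j\le f(t)-f(t')\le j+1$.
\end{proof}

Say that a nontrivial element of a subgroup $Q$ \emph{binds} $Q$ if $Q$ is elliptic in every free splitting rel~$\A$ in which that element is elliptic. If $Q$ is cyclic or $[Q]\in\A$, every nontrivial element binds $Q$. Write $\hat g=g^2$ if $g$ has infinite order, and $\hat g=g$ otherwise.

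\begin{lemma}\label{L:bind}
If $Q*Q'\le\Gamma$, and if $g$ binds $Q$ and $h$ binds $Q'$, then $\hat g\hat h$ binds $Q*Q'$.
\end{lemma}

\begin{proof}
Suppose $u=\hat g\hat h$ fixes a vertex. The stabilizer of that vertex in $J=\gen g*\gen h$ is a free factor of $J$. If it is proper then it is cyclic, by Grushko's theorem. Having two syllables, $u$ has infinite order and is not a proper power, so it generates this factor. Some homomorphism $J\to\Z$ then sends $u$ to $1$. But every such homomorphism is even on $\hat g$ and $\hat h$. So $g$ and $h$ fix the vertex, and hence so do $Q$ and~$Q'$.
\end{proof}

\subsection{A chain of gates}

By hypothesis $\Gamma$ is a free product of at least four nontrivial groups, namely representatives of the members of $\A$ together with infinite cyclic groups. Group them as
\[ \Gamma=G*G'*E_0*E_1 \]
with all four factors nontrivial, $G$ and $G'$ each being a single one of the original factors. Put $B=G*G'$ and $E=E_0*E_1$. By Lemma~\ref{L:bind} and induction there are nontrivial $g\in G$, $g'\in G'$, $u_0\in E_0$ and $u_1\in E_1$ such that
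\[ c=gg'\ \text{ binds } B,\qquad \sigma=u_1u_0\ \text{ binds } E. \]
Define three automorphisms, where conjugation by $v$ means $u\mapsto vuv^{-1}$:
\begin{itemize}
\item $\alpha$ conjugates $G'$ by $\sigma$ and is the identity on $G*E$;
\item $\beta$ conjugates $B$ by $c$ and is the identity on $E$;
\item $\rho$ conjugates $E$ by $\sigma$ and is the identity on $B$.
\end{itemize}
All three preserve $\A$, fix $\sigma$, and preserve $V=B*\gen\sigma$. The twist $\rho$ is the identity on $V$ and commutes with $\alpha$ and $\beta$.

Let $Z$ be the set of vertices of $X$ in which $B$, or equivalently $c$, is elliptic. It is invariant under $\beta$ and~$\rho$.

\begin{lemma}\label{L:sigma}
$Z\cap\alpha Z=\emptyset$. If $T\in Z$ is adjacent to $T'\in\alpha Z$, then $\sigma$ is hyperbolic in both.
\end{lemma}

\begin{proof}
In any splitting where $G$ and $G'$ are elliptic, call their fixed vertices $v$ and $v'$. Splittings in $Z$ have $v=v'$, and those in $\alpha Z$ have $v=\sigma v'$. If both equations held then $v$ would be fixed by $B$ and $\sigma$, hence by $E$, hence by $\Gamma$. So each equation excludes the other.

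Let $\widehat T$ be the two-edge splitting which collapses to $T$ and $T'$. Each of its edges survives in exactly one of them, so $G$ and $G'$ are elliptic in $\widehat T$. By the previous paragraph, the segment $[v',v]\subset\widehat T$ is nondegenerate and is collapsed in $T$, while $[v,\sigma v']$ is nondegenerate and is collapsed in $T'$. These two segments consist of edges from different orbits, so their translates by powers of $\sigma$ concatenate without backtracking. The resulting line is the axis of $\sigma$, and it contains edges of both orbits.
\end{proof}

Next we build a path. Define $E_j$ and $u_j\in E_j$ for all $j\in\Z$ by $E_{j+2}=\rho(E_j)$ and $u_{j+2}=\rho(u_j)$. Then for all $j$,
\[ \sigma=u_ju_{j-1},\qquad E_{j+1}=u_jE_{j-1}u_j^{-1},\qquad E=E_j*E_{j-1}. \]
Let $S_j\in Z$ be the one-edge splitting $E_j*(E_{j-1}*B)$. We have $\beta S_j=S_j$ and $\rho S_j=S_{j+2}$, and every $S_j$ is adjacent to the splitting $E*B$.

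\begin{lemma}\label{L:step}
$S_j$ is adjacent to $\alpha S_{j+1}$.
\end{lemma}

\begin{proof}
Conjugating both of its factors by $u_j^{-1}$ shows that $S_{j+1}$ is the splitting $E_{j-1}*(E_j*B)$. Put $B'=G*u_{j-1}G'u_{j-1}^{-1}$, and consider the two-edge splitting $E_j*B'*E_{j-1}$ with middle vertex group $B'$. Since $E_{j-1}*B'=E_{j-1}*B$, one of its collapses is $S_j$. Since $E_j*B'=E_j*G*\sigma G'\sigma^{-1}$, the other is $\alpha S_{j+1}$.
\end{proof}

For $T\notin Z$ put $w(T)=\tw_c(g,\sigma;T)$. Then $w(\rho T)=w(T)$, and
\[ w(\beta T)=\tw_c(c^{-1}gc,\sigma;T)=w(T)+1. \]
Given $K\ge1$, define
\[ \psi=\beta^K\alpha,\qquad Z_i=\psi^iZ,\qquad x_i=\psi^iS_i,\qquad w_i=w\circ\psi^{-i}. \]

\begin{lemma}\label{L:FSchain}
For each $N$ and all large $K$ these data form a $(4,N)$-chain. Consecutive gates are disjoint, and if $T\in Z_i$ is adjacent to $T'\in Z_{i+1}$ then $\sigma$ is hyperbolic in both.
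\end{lemma}

\begin{proof}
The automorphism $\psi^i\beta^K$ fixes $\sigma$, takes $(Z,\alpha Z)$ to $(Z_i,Z_{i+1})$, and takes $(S_i,\alpha S_{i+1})$ to $(x_i,x_{i+1})$. Lemmas~\ref{L:sigma} and~\ref{L:step} therefore give the second sentence and (G1), and show that $(x_i)$ is an edge path.

For (G2), note that $w_i(T)=\tw_{\psi^ic}(\psi^ig,\sigma;T)$. Lemma~\ref{L:twist} bounds its change along an edge of $X$ by~$2$. Now let $T\in Z_j\setminus Z_i$. The elements $\psi^ic$, $\psi^ig$, $\sigma$ lie in $V$, so $w_i(T)$ can be computed in the minimal $V$-subtree $T_V$. This is a free splitting of $V=\psi^j(B)*\gen\sigma$ in which $\psi^j(B)$ is elliptic. As $\psi^j(B)$ has corank one in $V$, the quotient graph is a loop, or an edge leading to a cyclic vertex group, or an edge leading to a loop. In each case $T_V$ has a common refinement with the unique loop splitting $L_j$ of $V$ with vertex group $\psi^j(B)$. The element $\psi^ic$ is hyperbolic in $T$, so it is not conjugate into $\psi^j(B)$, so it is hyperbolic in $L_j$. By Lemma~\ref{L:twist}, $w_i(T)$ is within $2$ of $\tw_{\psi^ic}(\psi^ig,\sigma;L_j)$, which does not depend on $T$. This proves (G2).

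Finally, $w_i(x_{i+1})=K+w(\alpha S_{i+1})$ and $w_i(x_{i-1})=w(\alpha^{-1}S_{i-1})$. By $\rho$-invariance, the numbers $w(\alpha^{\pm1}S_j)$ depend only on the sign and on the parity of $j$. So (G3) holds for large~$K$.
\end{proof}

\subsection{No power of $\psi\rho^3$ has an axis}

\begin{proof}[Proof of Theorem~\ref{T:FS}]
Fix $K$ so large that Proposition~\ref{P:chain} applies, and let $\phi=\psi\rho^3$. Then $\phi^kx_0=\psi^kS_{6k}$ is within distance $2$ of $x_k$. By Corollary~\ref{C:lane}, $\phi$ is loxodromic with translation length $1$ in $X$. The element $\psi^2\rho$ takes $x_i$ to $x_{i+2}$. It therefore has the same fixed points at infinity as $\phi$, it has translation length $2$, and by Lemma~\ref{L:minimal} it has an axis.

Suppose $\phi^k$ has an axis, and let $y_i\in Z_i$ be the vertices given by Corollary~\ref{C:lane}. By Lemma~\ref{L:FSchain}, $\sigma$ is hyperbolic in each $y_i$. Since $\psi$ is the identity on $E$, we may define
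\[ n_i=\tw_\sigma(g,u_0;\psi^{-i}y_i)=\tw_\sigma(\psi^ig,u_0;y_i). \]
The elements $\psi^ig$ and $\psi^{i+1}g=\psi^i(c^Kgc^{-K})$ both lie in $\psi^i(B)$, so they fix the same vertex of $y_i$. Thus $n_i=\tw_\sigma(\psi^{i+1}g,u_0;y_i)$, and Lemma~\ref{L:twist} gives
\[ |n_{i+1}-n_i|\le2. \]
On the other hand $\psi^{-i-k}y_{i+k}=\rho^{3k}\psi^{-i}y_i$, and
\[ \tw_\sigma(g,u_0;\rho T)=\tw_\sigma(g,\sigma^{-1}u_0\sigma;T)=\tw_\sigma(g,u_0;T)-1. \]
Hence $n_{i+k}=n_i-3k$, a contradiction.
\end{proof}

\section{Theorem~\ref{T:FF}: The complex of free factor systems}

Write $\A=\{[A],[A_1],\dots,[A_r]\}$ with $r\ge0$, and
\[ F_n=A*A_1*\dots*A_r*\gen{a,b,t_1,\dots,t_p},\qquad p\ge1. \]
Now $X$ is the graph of minimal vertices of $\FF(F_n;\A)$. When $\A\cup\{[\gen u]\}$ is a free factor system it is a vertex of $X$, which we denote $[u]$. For $z\in A$ the vertices $[za]$ are distinct.

The proof has four steps. Section~\ref{S:gates} shows that these vertices form a gate. Section~\ref{S:passing} arranges consecutive gates so that adjacency transmits the value of~$z$. In Section~\ref{S:one} the value drifts forever, so there is no periodic geodesic. In Section~\ref{S:two} a shortcut is available at one value of $z$, and it can be reached once in every $q$ periods.

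\subsection{Filling laminations give gates}\label{S:gates}

Consider the proper free factor systems
\[ \C_1=\{[A*\gen a],[A_1],\dots,[A_r]\},\qquad \C_2=\C_1\cup\{[\gen b]\}, \]
and let $Z^\epsilon$ be the set of vertices $v\in X$ with $v\sqsubset\C_\epsilon$. Each $Z^\epsilon$ has diameter one. Every complement of $A$ in $A*\gen a$ is generated by an element of $AaA$, so
\[ Z^1=\{[za] : z\in A\},\qquad Z^2=Z^1\cup\{[b]\}. \]

\begin{lemma}\label{L:gate}
There is a constant $M$, and for $\epsilon=1,2$ there are $\theta_\epsilon\in\Out(F_n;\A)$ and a function $w^\epsilon$ on the vertices outside $Z^\epsilon$, such that:
\begin{enumerate}
\item $\theta_\epsilon$ fixes each vertex of $Z^\epsilon$;
\item $w^\epsilon(\theta_\epsilon v)=w^\epsilon(v)+1$;
\item $|w^\epsilon(v)-w^\epsilon(v')|\le M$ for adjacent $v,v'\notin Z^\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\C=\C_\epsilon$. We construct $\theta$ from a geometric model, in the sense of \cite[Section 5.3]{BFH}. For each component $Q$ of $\C$ let $\sigma_Q$ be the product of the squares of a basis of $Q$, and put $\sigma=\sigma_{A*\gen a}$. Let $\mathcal Y$ be the set of letters among $b,t_1,\dots,t_p$ not carried by $\C$. Take a rose for each component of $\C$, and a planar surface $S$ with $|\C|+|\mathcal Y|+1\ge4$ boundary circles. Leave one circle $\partial_0$ free, attach one circle along each $\sigma_Q$, and attach the remaining $|\mathcal Y|$ circles along~$\sigma$. Collapsing $S$ from $\partial_0$ identifies the fundamental group of this complex with $F_n$, in such a way that $\pi_1S$ embeds as the subgroup generated by the $\sigma_Q$ and the $y\sigma y^{-1}$, $y\in\mathcal Y$. Note that $\partial_0$ vanishes in $H_1(F_n;\Z/2)$.

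Let $\theta$ be induced by the identity on the roses and by a homeomorphism of $S$ which fixes $\partial S$ pointwise and represents a pseudo-Anosov class. Then (1) holds for $\theta$ and its powers. Let $\Lambda$ be the set of lines in $F_n$ given by the leaves of the unstable lamination.

\smallskip\emph{Weak attraction.} We use the standard analysis of geometric models; compare \cite[Section 5.5]{HM:lox}. Every nontrivial conjugacy class is represented by a closed curve in a rose, by a closed curve in $S$, or by an alternating concatenation of essential arcs in $S$ and essential paths through the roses. The map $\theta$ acts term by term, and changes only the terms in $S$. If the class is neither carried by $\C$ nor a power of $\partial_0$, then some term is an essential arc or a nonperipheral closed curve in $S$. By Nielsen--Thurston theory the iterates of that term grow exponentially and contain ever longer unstable leaf segments \cite[Part I, Proposition 2.14]{HM:sub}. So the class is weakly attracted to $\Lambda$. Since the number of terms does not change under iteration, every birecurrent, nonperiodic weak limit of the iterates of a conjugacy class is a leaf of $\Lambda$. Being exponentially growing, $\theta$ has an attracting lamination, and its generic leaves are limits of this kind. Hence that lamination is~$\Lambda$.

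\smallskip\emph{Filling.} If a free factor $F$ carries a leaf of $\Lambda$ then, after conjugation, $F\cap\pi_1S$ carries a leaf and so has finite index in $\pi_1S$; see \cite[Lemma 7.0.7]{BFH}. Free factors are closed under roots, so $F$ contains $\pi_1S$. Since $\sigma_Q$ lies in no proper free factor of $Q$, it follows that $F$ contains each $Q$. By malnormality $F$ also contains each $y\in\mathcal Y$. Thus $F=F_n$ and $\Lambda$ fills.

\smallskip\emph{The function.} Let $\theta_\epsilon$ be the power of $\theta$, and $w_+$ the function, provided by Fact~\ref{F:well}. Consider a vertex $v\notin Z^\epsilon$. Some component of $v$ is not carried by $\C$, and so is not elliptic in a free splitting whose nontrivial vertex groups form~$\C$. By Serre's lemma, some basis element of that component, or some product of two distinct basis elements, is hyperbolic there. This element is primitive in $F_n$, so it is not conjugate to a power of $\partial_0$. It is therefore weakly attracted to $\Lambda$. Define $w^\epsilon(v)$ to be the least value of $w_+$ on the weakly attracted classes carried by $v$. Fact~\ref{F:well} shows that this minimum exists and gives (2) and~(3).
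\end{proof}

\subsection{Passing from one gate to the next}\label{S:passing}

Choose nontrivial elements $s\in A$ and $e_j\in A_j$, and put
\[ \omega=b^2t_1^2\cdots t_p^2\,e_1\cdots e_r. \]

\begin{lemma}\label{L:match}
Let $\omega'$ be $\omega$ or $\omega b$, and let $z,z'\in A$. The vertices $[za]$ and $[z'a\omega']$ are adjacent if and only if $z=z'$.
\end{lemma}

\begin{proof}
Applying the automorphism $a\mapsto z^{-1}a$, we may assume $z=1$. The two vertices are distinct, by the exponent sum of $t_1$. If $z'=1$, both lie in the proper system $\{[A],\,[A_1*\dots*A_r*\gen{a,b,t_1,\dots,t_p}]\}$.

Suppose $z'\ne1$ and the vertices are adjacent. Then the elements
\[ z',\quad a,\quad e_1,\ \dots,\ e_r,\quad z'a\omega' \]
are all elliptic in one free splitting $T$ rel~$\A$. Regard them as words in the free group $J$ with basis $z',a,b,t_1,\dots,t_p,e_1,\dots,e_r$. For $\omega'=\omega$ their Whitehead graph is the circle through
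\[ z',\ z'^{-1},\ a,\ a^{-1},\ b,\ b^{-1},\ t_1,\ t_1^{-1},\ \dots,\ t_p,\ t_p^{-1},\ e_1,\ e_1^{-1},\ \dots,\ e_r,\ e_r^{-1}. \]
For $\omega'=\omega b$ it consists of three arcs from $b^{-1}$ to $b$: a single edge, an arc through the vertices $t_j^{\pm1}$ and $e_j^{\pm1}$, and an arc through $z'^{\pm1}$ and $a^{\pm1}$. Both graphs are connected with no cut vertex. So $J$ fixes a vertex of $T$. The groups $A,A_1,\dots,A_r$ are elliptic and meet $J$ nontrivially, so they fix that vertex too. Then $F_n$ fixes it, a contradiction.
\end{proof}

Define automorphisms as follows, each being the identity on $A,A_1,\dots,A_r$ and on the letters not shown:
\[ f\colon a\mapsto a\omega;\qquad g\colon a\mapsto s^{-1}a;\qquad h\colon a\mapsto a\omega,\ \ b\mapsto a\omega b. \]
(The map $h$ is the automorphism $b\mapsto ab$ followed by $f$.) We use two periodic sequences of types $\epsilon_i$ and transitions $\kappa_i$.
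\begin{description}
\item[Case 1.] Period $\ell=1$, with $\epsilon_0=1$ and $\kappa_0=gf$.
\item[Case 2.] Period $\ell=3$, with $(\epsilon_0,\epsilon_1,\epsilon_2)=(1,2,2)$ and $(\kappa_0,\kappa_1,\kappa_2)=(g^{1-q}h,\ g^qf,\ h^{-1})$.
\end{description}
Given $K\ge1$, define $\eta_i\in\Out(F_n;\A)$ for $i\in\Z$ by $\eta_0=1$ and $\eta_{i+1}=\eta_i\,\theta_{\epsilon_i}^K\,\kappa_i$. Put
\[ \phi=\eta_\ell,\qquad Z_i=\eta_iZ^{\epsilon_i},\qquad w_i=w^{\epsilon_i}\circ\eta_i^{-1}. \]
In $Z_i$, give the vertex $\eta_i[za]$ the \emph{label} $z$; if $\epsilon_i=2$, give $\eta_i[b]$ the label~$*$. Since $\eta_{i+\ell}=\phi\eta_i$, the element $\phi$ takes $Z_i$ to $Z_{i+\ell}$ preserving labels.

\begin{lemma}\label{L:labels}
Consider a vertex of $Z_i$ with label $z$ and a vertex of $Z_{i+1}$ with label $z'$.
\begin{enumerate}
\item They coincide if and only if $z=z'=*$.
\item If $z,z'\in A$, they are adjacent if and only if $z'=zs^{m_i}$. Here $m_i=1$ in Case 1, and $m_i=1-q,\ q,\ 0$ for $i\equiv0,1,2 \pmod 3$ in Case 2.
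\item In Case 2, if $i\equiv0$ and $z'=*$, they are adjacent if and only if $z=s^{q-1}$. If $i\equiv2$ and $z=*$, they are adjacent if and only if $z'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:gate}(1), $d(\eta_iu,\eta_{i+1}u')=d(u,\kappa_iu')$ for $u\in Z^{\epsilon_i}$. This equals $d(g^{-m_i}u,fu')$ or $d(g^{-m_i}u,hu')$, except in Case 2 with $i\equiv2$, when it equals $d(hu,u')$. We have
\[ g^{-m}[za]=[zs^ma],\quad f[za]=h[za]=[za\omega],\quad f[b]=g[b]=[b],\quad h[b]=[a\omega b]. \]
Item (1) follows by comparing exponent sums, and items (2) and (3) follow from Lemma~\ref{L:match}.
\end{proof}

By (2) there is an edge path $(x_i)$ such that $x_i\in Z_i$ has its label in $A$.

\begin{lemma}
For each $N$ and all large $K$, the data $x_i,Z_i,w_i$ form an $(M,N)$-chain.
\end{lemma}

\begin{proof}
Lemma~\ref{L:labels}(1) gives (G1), because no three consecutive gates have type~$2$. Gates have diameter one, so Lemma~\ref{L:gate}(3) gives (G2). Next,
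\[ w_i(x_{i+1})\in K+w^{\epsilon_i}(\kappa_iZ^1),\qquad w_i(x_{i-1})\in w^{\epsilon_i}(\kappa_{i-1}^{-1}Z^1). \]
The sets $\kappa_iZ^1$ and $\kappa_{i-1}^{-1}Z^1$ have diameter one, and they miss $Z^{\epsilon_i}$ by Lemma~\ref{L:labels}(1). So $w^{\epsilon_i}$ is bounded on them. There are finitely many such sets and they do not depend on $K$, which gives (G3).
\end{proof}

Fix $K$ so large that Proposition~\ref{P:chain} applies. The vertex $\phi^kx_0$ lies in $Z_{k\ell}$, within distance one of $x_{k\ell}$. Hence $\phi$ is loxodromic, and so is fully irreducible rel~$\A$.

\subsection{In Case 1, no power of $\phi$ has an axis}\label{S:one}

\begin{proof}[Proof of Theorem~\ref{T:FF}(1)]
Consecutive gates are disjoint, so Corollary~\ref{C:lane} applies. Suppose $\phi^k$ has an axis, and let $z_i\in A$ be the labels of the resulting vertices $y_i$. Periodicity gives $z_{i+k}=z_i$, while adjacency gives $z_{i+k}=z_is^k$. This is impossible, as $s$ has infinite order.
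\end{proof}

\subsection{In Case 2, the translation length is $6-2/q$}\label{S:two}

\begin{proof}[Proof of Theorem~\ref{T:FF}(2)]
Let $\phi_q=\phi$, and let $\tau$ be its translation length in $X$. We must show that $\tau=3-1/q$.

A \emph{passage} is a choice of vertices $v_j\in Z_{3k+j}$, $0\le j\le3$, for some $k$. Its \emph{cost} is $d(v_0,v_1)+d(v_1,v_2)+d(v_2,v_3)$. Let $z,z'\in A$ be the labels of $v_0$ and $v_3$. By Lemma~\ref{L:labels}(1) the two outer distances are positive, and the middle one vanishes exactly when $v_1$ and $v_2$ are both labelled~$*$. The other two items of that lemma now give:
\begin{enumerate}
\item[(i)] The cost is at least $2$. A passage of cost $2$ exists exactly when $z=s^{q-1}$ and $z'=1$.
\item[(ii)] A passage of cost $3$ exists whenever $z'=zs$.
\item[(iii)] Every passage of cost $3$ has $z'=zs$, or $z=s^{q-1}$, or $z'=1$.
\end{enumerate}
To see (iii), suppose first that neither $v_1$ nor $v_2$ is labelled $*$. Then all three distances equal one, and $z'=zs^{1-q}s^q=zs$. Otherwise a vertex labelled $*$ is adjacent to its outer neighbour $v_0$ or $v_3$, and Lemma~\ref{L:labels}(3) applies.

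Start at the vertex $v\in Z_0$ labelled $1$. Make $q-1$ passages as in (ii), reaching the label $s^{q-1}$, and then one as in (i). This ends at the vertex of $Z_{3q}$ labelled $1$, which is $\phi^qv$. So
\begin{equation}\label{E:upper}
d(v,\phi^qv)\le3q-1,
\end{equation}
and $\tau\le3-1/q$.

For the lower bound, define $\nu\colon A\to[0,1)$ by $\nu(s^j)=j/q$ for $0\le j<q$, and $\nu=0$ elsewhere. We claim that every passage satisfies
\[ \text{cost}\ \ge\ 3-\tfrac1q+\nu(z')-\nu(z). \]
For cost $2$ this is an equality, by (i). For cost $3$, each alternative in (iii) gives $\nu(z')-\nu(z)\le1/q$. For cost at least $4$ it is clear. Apply Proposition~\ref{P:chain}(1) with $m=3k$ and sum over the $k$ resulting passages. The $\nu$-terms telescope, leaving
\[ d(x_0,x_{3k})+D\ \ge\ k\bigl(3-\tfrac1q\bigr)-1. \]
Thus $\tau=3-1/q$, and by Lemma~\ref{L:minimal} the translation length in $\FF(F_n;\A)$ is $6-2/q$.

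By \eqref{E:upper} and Lemma~\ref{L:minimal}, $\phi^q$ has an axis, which is also an axis of its positive powers. Conversely, if $\phi^k$ has an axis then it has one in $X$, so $k\tau$ is an integer and $q$ divides~$k$.
\end{proof}

\end{document}
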